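# Exact hypotheses for full Souslin trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree is full if each limit level omits at most one branch. Shelah forced a full Souslin tree at any inaccessible κ such that ♦(μ) holds for stationarily many inaccessible μ<κ. We prove that this hypothesis is necessary, and that a full λ⁺-Souslin tree implies ♦(λ). This determines the cardinals at which a full Souslin tree can be forced without adding short sequences, and the cardinals that carry one in L. We also prove new existence theorems. If 2^λ=λ⁺ and □(λ⁺) holds, then a full λ⁺-Souslin tree exists as soon as any normal, branching, full λ⁺-tree does. Under □(κ), Cohen forcing adds full κ-Souslin trees. Consequently, a full ℵ₂-Souslin tree requires neither □_{ω₁} nor 2^{ℵ₁}=ℵ₂.

## 1. Introduction

Throughout, κ is a regular uncountable cardinal, and *inaccessible* means strongly inaccessible.

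A *κ-tree* has height κ and levels of size <κ. It is *Aronszajn* if it has no chain of size κ, and *Souslin* if it also has no antichain of size κ. For limit δ, a *δ-branch* is a chain meeting exactly the levels below δ. It *vanishes* if it has no upper bound. A tree is:

- *full* if it has at most one vanishing δ-branch for each limit δ below its height;
- *normal* if every node has extensions on all higher levels;
- *branching* if every node has two incomparable extensions.

The square principles used below are recalled in Section 2.

### Previous results

Answering a question of Kunen, Shelah [Sh96, Theorem 1.7] proved the following. If κ is inaccessible and ♦(μ) holds for stationarily many inaccessible μ<κ, then a forcing that adds no sequences of length <κ adds a full κ-Souslin tree. He also obtained such trees in L at Mahlo cardinals that are not weakly compact.

The strongest subsequent results that I know of are those of Rinot, Yadai and You [RYY]. They construct:

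- a full κ-Souslin tree when κ is subtle and ⊠⁻(κ) holds, using subtlety to obtain a reflecting form of diamond;
- a full λ⁺-Souslin tree from GCH and □_λ, when λ is the successor of an uncountable cardinal;
- large families of full λ⁺-Souslin trees from ♦(λ) and square with built-in diamond, when λ is regular and uncountable.

The hypotheses of the last two results imply □_λ and 2^λ=λ⁺. The same paper shows that a full λ⁺-Souslin tree is compatible with λ being supercompact.

In the negative direction, [RYY] shows that a full κ-Souslin tree requires κ>2^{ℵ₀} and ν^θ<κ for all θ<ν<κ. It also shows, from a Mahlo cardinal, that GCH+♦(ω₁)+□(ω₂) does not suffice for a full ℵ₂-Souslin tree. Lambie-Hanson and Stejskalová [LS] show that ♦ yields normal, full, splitting trees of height ω₁ with few cofinal branches, and that CH does not.

These results do not decide whether the diamond hypotheses are necessary, or whether a non-Mahlo inaccessible can carry a full Souslin tree.

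### New results

Call κ **suitable** if one of the following holds:

- κ=λ⁺, where λ is regular and uncountable and ♦(λ) holds;
- κ is inaccessible and ♦(μ) holds for stationarily many inaccessible μ<κ.

The second alternative is Shelah's hypothesis. For inaccessible κ, let **♦ʳ(κ)** assert that there is a single sequence ⟨A_δ : δ<κ⟩ whose restriction to μ is a ♦(μ)-sequence for stationarily many inaccessible μ<κ. This implies that κ is suitable and that ♦(κ) holds.

**Theorem A.** If there is a full κ-Souslin tree, then κ is suitable. Moreover, if κ is inaccessible and some κ-Souslin tree has at most |δ| vanishing δ-branches for club many δ, then ♦ʳ(κ) holds.

Thus the least inaccessible never carries a full Souslin tree, and a full ℵ₂-Souslin tree implies ♦.

**Theorem B.**

1. Suppose κ=λ⁺=2^λ and □(κ) holds. The following are equivalent:
   - (a) there is a full κ-Souslin tree;
   - (b) there is a normal full κ-Aronszajn tree;
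   - (c) there is a normal, branching, full κ-tree.
2. Suppose κ is inaccessible and ⊠⁻(κ) holds. Then there is a full κ-Souslin tree if and only if ♦ʳ(κ) holds.

**Theorem C.** Suppose □(κ) holds.

1. If κ=λ⁺ and λ^{<λ}=λ>ω, then for every cardinal θ≥κ, Add(λ,θ) forces that there is a full κ-Souslin tree.
2. If κ is inaccessible, then Add(κ,1) forces that there is a full κ-Souslin tree if and only if κ is suitable.

**Corollary D.**

1. Some forcing that adds no sequences of ordinals of length <κ forces a full κ-Souslin tree if and only if κ is suitable.
2. In L, there is a full κ-Souslin tree if and only if κ is the successor of a regular uncountable cardinal, or κ is Mahlo and not weakly compact.
3. A full ℵ₂-Souslin tree is consistent with 2^{ℵ₁} being arbitrarily large.
4. Let κ be inaccessible in L, and let G be Col(ω₁,<κ)-generic over L. Then L[G] satisfies GCH and has a normal, branching, full ℵ₂-tree. It has a full ℵ₂-Souslin tree if and only if κ is not weakly compact in L.

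By Solovay's theorem, □_{ω₁} fails after a Mahlo cardinal is Lévy collapsed to ω₂. So D(4), applied to the least Mahlo cardinal, gives a full ℵ₂-Souslin tree without □_{ω₁}. Applied to a weakly compact cardinal, it shows that □(κ) cannot be dropped from B(1).

The existence directions of B(2), D(1) and D(2) are essentially in [Sh96] and [RYY]. Their converses are new, as are Theorems A, B(1) and C, and Corollary D(3) and D(4).

## 2. Preliminaries

For a set C of ordinals, let acc(C)={α∈C : sup(C∩α)=α>0} and nacc(C)=C∖acc(C). A *gap* of C is a pair (γ,β) of consecutive elements of C. We write E^κ_λ={α<κ : cf α=λ}. Stronger forcing conditions are smaller.

We also use Fodor's lemma in the following form: a regressive function on a stationary subset of an ordinal α of uncountable cofinality is bounded below α on a stationary set.

A *C-sequence* assigns a club C_α⊆α to each limit α<κ. It is *coherent* if C_δ=C_α∩δ whenever δ∈acc(C_α). It is *tail-coherent* if, for such δ, these two sets agree above some ordinal below δ.

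- □(κ) asserts that there is a coherent C-sequence with no *thread*, that is, no club C⊆κ with C∩δ=C_δ for all δ∈acc(C).
- □_λ asserts that there is a coherent C-sequence on λ⁺ with all order types ≤λ. It implies □(λ⁺).
- ⊠⁻(κ), from [BR17], asserts that there is a coherent C-sequence such that for every cofinal B⊆κ, some limit α satisfies sup(nacc(C_α)∩B)=α. Thinning B shows that there are then stationarily many such α.

When κ=λ⁺, we fix surjections e_β:λ→β for 0<β<κ.

For a tree T, the notations T_δ, T_{<δ} and t↾δ have their usual meanings. Let T^t be the tree of nodes comparable with t. A vanishing branch of T^t also vanishes in T. Note that a full tree has at most |T_δ|+1 many δ-branches for each limit δ below its height.

**Lemma 1.** Let T be a κ-tree.

- (a) If T is normal and Aronszajn, then T is branching.
- (b) If T is branching and has no antichain of size κ, then T is Souslin.
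- (c) If T is Souslin, then T^t is a normal κ-Souslin tree for some t.
- (d) If T is normal and branching and θ<κ, then every node has at least θ extensions on all sufficiently high levels.

*Proof.* (a) Otherwise the extensions of some node form a chain of size κ.

(b) Given a κ-branch b, recursively choose nodes v_i∉b for i<κ, each extending a node of b that is higher than all earlier v_j. These nodes form an antichain.

(c) The minimal nodes having fewer than κ extensions form an antichain. By regularity, fewer than κ nodes have fewer than κ extensions. Take t higher than all of them.

(d) Given t, choose an increasing sequence ⟨δ_i : i≤θ⟩ above ht(t) such that every node of T_{δ_i} has two extensions in T_{δ_{i+1}}. Take u≥t in T_{δ_θ}. For i<θ, choose v_i∈T_{δ_{i+1}} extending u↾δ_i and different from u↾δ_{i+1}. The v_i form an antichain above t. Now use normality. ∎

The next lemma is essentially [RYY, Observation 2.2].

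**Lemma 2.** If there is a normal, branching, full κ-tree T, then either κ is inaccessible, or κ=λ⁺ with λ^{<λ}=λ>ω.

*Proof.* For infinite cardinals θ,ν<κ, choose a continuous increasing sequence ⟨δ_i : i≤θ⟩ such that every node of T_{δ_i} has at least ν extensions in T_{δ_{i+1}}. There are at least 2^{ℵ₀} many δ_ω-branches, so κ>2^{ℵ₀}.

If ν>θ, some t∈T_{δ_1} lies on no vanishing δ_i-branch for limit i≤θ. Above t we may therefore split ν ways at successor steps and take upper bounds at all limit steps. This gives ν^θ≤|T_{δ_θ}|<κ. The lemma follows by taking ν=θ⁺ if κ is a limit cardinal, and ν=λ if κ=λ⁺. ∎

A *ladder system* on an ordinal ϑ assigns a cofinal set x_δ⊆δ, of any order type, to each limit δ<ϑ. For α≤ϑ of uncountable cofinality, the system *guesses at α* if, for every cofinal X⊆α, the set {δ<α : x_δ⊆X} is stationary in α.

**Definition.** The principle **♣ʳ(κ)** asserts that some ladder system on κ guesses at every α∈S, where either

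- κ=λ⁺, λ^{<λ}=λ>ω, and S=E^κ_λ; or
- κ is inaccessible and S is a stationary set of inaccessibles below κ.

For inaccessible κ, ♦ʳ(κ) implies ♣ʳ(κ): put x_δ=A_δ if A_δ is cofinal in δ, and x_δ=δ otherwise.

## 3. Guessing from a full tree at a successor cardinal

We read a ladder system off the vanishing branches. The coding is related to Devlin's observation that guessing every set once suffices for ♦ [De].

**Lemma 3.** Let T be a normal full tree whose height ϑ is a regular uncountable cardinal, with no restriction on the size of its levels. Suppose that for every t∈T we are given pairwise incomparable extensions a(t,ξ) of t, for ξ<ϑ, with ht(a(t,ξ))>ξ. Call α≤ϑ *closed* if ht(a(t,ξ))<α whenever ht(t),ξ<α.

Then there is a ladder system on ϑ that guesses at every closed α of uncountable cofinality for which T has fewer than 2^{cf α} many α-branches.

*Proof.* Fix t_0∈T_0. For each nonvanishing δ-branch with δ<ϑ, fix an upper bound in T_δ. A *run* is a sequence ⟨(t_i,ξ_i) : i<τ⟩, starting with the node t_0, such that:

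- ht(t_i)≤ξ_i<ϑ;
- t_{i+1}=a(t_i,ξ_i) whenever i+1<τ;
- for limit i<τ, the earlier nodes generate a nonvanishing branch, and t_i is its fixed upper bound.

A run of limit length generates a δ-branch, where δ=sup ht(t_i)=sup ξ_i.

Distinct runs of limit length generate distinct branches. If one is a proper initial segment of the other, the branches have different lengths. Otherwise, at the first difference, the nodes t_i agree and the ordinals ξ_i differ, so the next nodes are incomparable.

If there is a vanishing δ-branch and it is generated by a run, let x_δ be the set of ordinals ξ_i in that run. Otherwise let x_δ=δ.

Let α be as in the statement, and put θ=cf α. Suppose X⊆α is cofinal and E⊆α is a club of limit ordinals, of order type θ, with x_δ⊈X for all δ∈E. Call a run *good* if, for every i, we have ξ_i∈X and E meets the interval (ht(t_i),ξ_i).

A good run of limit length <θ generates a δ-branch with δ∈E. This branch cannot vanish, since then x_δ⊆X. As α is closed, every good run of length <θ therefore has a next node of height <α, and at least two good continuations.

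Hence there are at least 2^θ good runs of length θ. Each passes θ points of E, so each generates an α-branch. This contradicts the assumption on α. ∎

**Proposition 4.** Let κ=λ⁺, and let T be a normal, branching, full κ-tree. Then λ is regular and uncountable, and ♦(λ) holds. Furthermore, either some T^t is a full κ-Souslin tree, or ♣ʳ(κ) holds.

*Proof.* By Lemma 2, λ^{<λ}=λ>ω. Choose a continuous increasing sequence ⟨δ_i : i≤λ⟩ below κ such that every node of T_{δ_i} has λ extensions in T_{δ_{i+1}}.

The tree R=⋃_{i<λ}T_{δ_i} is normal and full, has height λ, and has an antichain of size λ above every node. By normality we may choose nodes a(t,ξ) as in Lemma 3. The λ-branches of R correspond to the δ_λ-branches of T, so there are at most λ of them. Lemma 3, with α=ϑ=λ, gives a ladder system that guesses at λ.

The passage to ♦(λ) is standard. Enumerate the bounded subsets of λ as ⟨a_ξ : ξ<λ⟩, each appearing cofinally often, and put A_δ=δ∩⋃_{ξ∈x_δ}a_ξ. Given A⊆λ, choose increasing ξ_i with a_{ξ_i}=A∩i. If δ is closed under i↦ξ_i and x_δ⊆{ξ_i : i<λ}, then A_δ=A∩δ.

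Now suppose that no T^t is Souslin. By Lemma 1(b), there is an antichain of size κ above every node, so Lemma 3 applies to T itself. The closed ordinals include a club D⊆κ, and T has at most λ many α-branches for each limit α<κ. We obtain a ladder system ⟨x_δ⟩ on κ that guesses at every α∈D∩E^κ_λ.

Let π:κ→D be the increasing enumeration. Put x'_δ=π⁻¹[x_{π(δ)}] if x_{π(δ)}⊆D, and x'_δ=δ otherwise. For α∈E^κ_λ, the map π is a continuous isomorphism of α onto a club in π(α), and π(α)∈D∩E^κ_λ. Hence ⟨x'_δ⟩ guesses at α. ∎

## 4. The inaccessible case of Theorem A

Let κ be inaccessible, and let T be a κ-Souslin tree with at most |δ| vanishing δ-branches for club many δ. By Lemma 1, we may assume that T is normal and branching.

Choose a club D⊆κ of uncountable strong limit cardinals with the following properties, where γ* denotes the next element of D after γ:

- for each δ∈D, there are at most δ vanishing δ-branches;
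- for each γ∈D, every node of T_γ has at least 2^γ extensions in T_{γ*}.

For γ∈D, colour T_{γ*} by ω-sequences of subsets of γ, so that every colour occurs above every node of T_γ. If u is a node or branch that reaches level γ*, let c_n(u,γ)⊆γ be the n-th entry of the colour of u↾γ*.

**Lemma 5.** For every club E⊆D there are an inaccessible μ∈acc(E), an n<ω and an ε<μ with the following property. For every X⊆μ, there are stationarily many δ∈acc(E)∩μ having a vanishing δ-branch b such that

$$c_n(b,\gamma)=X\cap\gamma\quad\text{for all }\gamma\in E\cap[\varepsilon,\delta).\tag{1}$$

*Proof.* A *constraint* is a pair (t,s), where ht(t)∈E and s=⟨X_k : k<n⟩ is a nonempty finite sequence of subsets of κ. Let U(t,s) consist of the nodes u≥t with ht(u)∈E such that

$$c_k(u,\gamma)=X_k\cap\gamma\quad\text{for all }k<n\text{ and }\gamma\in E\cap[\operatorname{ht}(t),\operatorname{ht}(u)).$$

The set U=U(t,s) has three properties.

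- (i) It is closed under restriction to levels in E∖ht(t).
- (ii) If a chain in U generates a δ-branch, then every upper bound of that chain in T_δ lies in U.
- (iii) On the next level in E, each u∈U of height γ has at least 2^γ extensions in U, and an extension u' outside U.

For (iii), vary entry n of the colour, or violate the requirement on entry 0, and then use normality.

The map u↦u' is injective, and its range is an antichain. Indeed, u'<v' would give u'≤v, and then u'∈U by (i). Since T is Souslin, |U|<κ. By (iii), the supremum μ(t,s) of the heights in U is not attained, and it belongs to acc(E).

Choose a constraint (t,s) for which μ=μ(t,s) is least possible. Let n be the length of s, and let ε=ht(t).

Fix X⊆μ, and put U'=U(t,s⌢⟨X⟩). For u∈U', the set of extensions of u in U' is U(u,s⌢⟨X⟩). This is a subset of U(t,s), so by minimality its heights have supremum exactly μ. By (i) and (iii), each u∈U' of height γ therefore has at least 2^γ extensions in U' on every higher level in E∩μ.

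Let e⊆E∩[ε,μ) be a club in μ. We claim that, for some δ∈acc(e), a chain in U' generates a vanishing δ-branch.

Suppose not. Then we can build chains in U' along e, with 2^γ choices across each gap (γ,β), using (ii) at accumulation points. This produces

$$\prod_{\gamma\in e}2^\gamma=2^\mu$$

distinct μ-branches. They all vanish, by (ii), because U' has no node of height μ. This contradicts μ∈D and proves the claim.

In particular cf μ>ω, since otherwise e could have order type ω. The claim now gives (1) for stationarily many δ<μ.

It remains to show that μ is regular. Suppose not, and fix e of order type cf μ<μ. For δ∈acc(e), index the vanishing δ-branches by ordinals below δ. For each X⊆μ, the indices of branches satisfying (1) give a regressive function on a stationary subset of acc(e). This function is bounded by some ζ<μ on a cofinal set, and its restriction to that set determines X.

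Since μ is a strong limit and |e|<μ, there are only μ partial functions from e into μ with bounded range. This gives 2^μ≤μ, a contradiction. ∎

In Lemma 5, the decoding of X depends on E. We remove this dependence using Shelah's stabilization argument from club guessing.

Using the Gödel pairing function, write (A)_ζ={ξ : ⟨ζ,ξ⟩∈A}. For infinite cardinals δ>ζ we have (A∩δ)_ζ=(A)_ζ∩δ. For each δ<κ of cofinality ω, fix an increasing cofinal sequence ⟨η_δ(k) : k<ω⟩.

Let E⊆D be a club, and let δ∈acc(E). Say that A⊆δ is *E-decoded at δ* if there are a vanishing δ-branch b and an n<ω such that the equation c_n(b,γ)=A∩γ holds

- for club many γ<δ, if cf δ>ω;
- for γ=sup(E∩η_δ(k)) and all sufficiently large k, if cf δ=ω.

Each pair (b,n) decodes at most one set. Put

$$\mathcal A^E_\delta=\{(A)_i : A\text{ is }E\text{-decoded at }\delta,\ i<\omega_1\},$$

and put 𝒜^E_δ=∅ for δ∉acc(E). Then |𝒜^E_δ|≤|δ|. Call an inaccessible μ<κ *E-good* if every X⊆μ satisfies X∩δ∈𝒜^E_δ for stationarily many δ<μ.

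**Claim.** For some club E⊆D, stationarily many μ<κ are E-good.

*Proof.* Otherwise, build a decreasing sequence ⟨E_i : i<ω₁⟩ of clubs contained in D such that no member of E_{i+1} is E_i-good. Apply Lemma 5 to E=⋂_i E_i, obtaining μ, n and ε.

For each i<ω₁, choose X_i⊆μ and a club e_i⊆μ such that X_i∩δ∉𝒜^{E_i}_δ for all δ∈e_i. Choose X⊆μ with (X)_i=X_i for all i. By Lemma 5, there are δ∈acc(E)∩⋂_i e_i above ε and a vanishing δ-branch b satisfying (1).

It suffices to show that X∩δ is E_i-decoded at δ for some i, since that contradicts δ∈e_i. If cf δ>ω, this holds for every i.

Suppose cf δ=ω. For each k, the sequence ⟨sup(E_i∩η_δ(k)) : i<ω₁⟩ is nonincreasing, and hence eventually constant. Choose i beyond the stabilization points for all k. For large k, the ordinal γ_k=sup(E_i∩η_δ(k)) lies in every E_j with j≥i, so it lies in E. Also

$$\sup(E\cap\eta_\delta(k))\le\gamma_k<\delta,$$

so γ_k≥ε for large k. By (1), X∩δ is E_i-decoded at δ. ∎

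Fix such an E. We finish with Kunen's argument for reducing many guesses to one. For infinite δ, enumerate 𝒜^E_δ∪{∅} as {A_{δ,ζ} : ζ<δ}, and put B^ζ_δ=(A_{δ,ζ})_ζ for ζ<δ. In all other cases put B^ζ_δ=∅.

For every E-good μ there is ζ<μ such that ⟨B^ζ_δ : δ<μ⟩ is a ♦(μ)-sequence. Otherwise, choose for each ζ<μ a set X_ζ⊆μ and a club e_ζ on which B^ζ_δ≠X_ζ∩δ. Take X⊆μ with (X)_ζ=X_ζ for all ζ<μ. There are an infinite cardinal δ in the diagonal intersection of the e_ζ and a ζ<δ with X∩δ=A_{δ,ζ}. Then B^ζ_δ=X_ζ∩δ, a contradiction.

By Fodor's lemma, one ζ works for stationarily many μ. Thus ♦ʳ(κ) holds.

**Proof of Theorem A.** We have just proved the second assertion. For the first, Lemma 1 turns a full κ-Souslin tree into a normal, branching one. By Lemma 2, κ is inaccessible or a successor. Apply the second assertion or Proposition 4, respectively. ∎

## 5. A construction of full trees

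We use one construction for all the existence results. It combines Shelah's method of deleting a guessed branch unless it is protected [Sh96] with the canonical branches of [BR17] and [RYY].

The input consists of:

- a ladder system ⟨x_δ⟩ and a set S witnessing ♣ʳ(κ);
- a tail-coherent C-sequence ⟨C_α⟩;
- a function g:κ×κ→κ.

Define a continuous increasing function σ:κ→κ with σ(0)=0 as follows. If κ=λ⁺, let σ(β)=λ·β (ordinal product). If κ is inaccessible, let σ(β+1)=σ(β)+2^{|β|}, so that σ fixes every inaccessible below κ. In both cases σ[S]⊆S.

We construct T⊆{}^{<κ}2 level by level, maintaining normality. After constructing T_β, we make two choices.

- We choose an injection #:T_β→[σ(β),σ(β+1)), and call #y the *code* of y.
- For every y∈T_{<β}, we choose an extension y[β]∈T_β. If g(#y,β)=#z for some z∈T_{<β} extending y, we require that y[β] extend z.

Put T_0={∅}. At successor levels, include both immediate extensions of every node.

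Let α be a limit ordinal, and identify the α-branches of T_{<α} with functions f:α→2. Say that f *obeys* a pair (γ,β) if f↾β=(f↾γ)[β]. Call f *canonical* if it obeys all gaps of C_α above some ordinal below α.

Let T_α consist of all α-branches, except that f is omitted if it is not canonical and

$$x_{\sigma(\alpha)}\subseteq\{\#(f\restriction\beta):\beta<\alpha\}.\tag{2}$$

**Lemma 6.** The construction can be carried out, and it yields a normal, branching, full κ-tree. For α∈S, every member of T_α is canonical.

*Proof.* Successor stages present no difficulty. Consider a limit stage α.

*Fullness.* The set x_{σ(α)} is cofinal in σ(α). Two branches satisfying (2) therefore share nodes of cofinally many heights, and so they are equal.

*Normality.* Given y∈T_{<α}, extend it to some level ε∈C_α. Continue along C_α, passing from u to u[β] across each gap (γ,β) and taking unions at limits. At each δ∈acc(C_α) above ε, the union is canonical by tail-coherence, so it belongs to T_δ. The final union is canonical and belongs to T_α.

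*Canonicity.* Suppose α∈S, and let f be any α-branch. The set X={#(f↾β) : β<α} is cofinal in σ(α), and σ(α)∈S. Hence x_{σ(δ)}⊆X for stationarily many δ∈acc(C_α).

For such δ, the node f↾δ satisfies (2) at δ but was not omitted, so it is canonical. By tail-coherence, there is ε_δ<δ such that f obeys all gaps of C_α within [ε_δ,δ). By Fodor's lemma, the ε_δ are bounded below α on a cofinal set of δ. Thus f is canonical.

*Size.* For inaccessible κ we have |T_α|≤2^{|α|}. Suppose κ=λ⁺. If cf α<λ, then |T_α|≤λ^{<λ}=λ. If cf α=λ, every α-branch is canonical, and so is obtained by following C_α from some node of T_{<α}. Again |T_α|≤λ. In all cases the codes can be chosen. ∎

A set O⊆T is *dense open* if it is upward closed and every node has an extension in it. We will use the following criterion.

> (†) If every dense open subset of T includes a level of T, then T is Souslin.

Indeed, if A is a maximal antichain, the nodes extending a member of A form a dense open set. If this set includes T_α, then A⊆T_{≤α}. Now apply Lemma 1(b).

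## 6. Proof of Theorem B

Lemmas 7–9 are versions of results of Rinot and of Brodsky and Rinot [Ri17, Ri21, BR19]. We include proofs of the forms we need.

**Lemma 7.** Suppose κ≥ω₂, □(κ) holds, and S⊆κ is a stationary set of limit ordinals. There is a coherent C-sequence such that, for every club E⊆κ, some α∈S satisfies sup(nacc(C_α)∩E)=α.

*Proof.* Start with a □(κ)-sequence ⟨C_α⟩. For a club D, put

$$C^D_\alpha=\begin{cases}\{\sup(D\cap\beta):\beta\in C_\alpha,\ \beta>\min D\}&\text{if }\alpha\in\operatorname{acc}(D),\\ C_\alpha\setminus\sup(D\cap\alpha)&\text{otherwise.}\end{cases}$$

In the first case, every limit point δ<α of C^D_α lies in acc(C_α)∩acc(D). In the second case, it lies in acc(C_α) and satisfies sup(D∩δ)=sup(D∩α)<δ. It follows that ⟨C^D_α⟩ is a coherent C-sequence.

Suppose none of these sequences works. Build decreasing clubs D_i, for i<ω₁, such that nacc(C^{D_i}_α)∩D_{i+1} is bounded in α for every α∈S. Let D=⋂_i D_i.

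There is α∈S∩acc(D) such that (D∩α)∖C_α is cofinal in α. Otherwise, Fodor's lemma gives an ε such that D∩[ε,α)⊆C_α for cofinally many α. The union of the C_δ for δ∈acc(D∖ε) would then be a thread.

Fix such an α. Whether cf α is countable or not, there are ε<α and an infinite I⊆ω₁ such that nacc(C^{D_i}_α)∩D_{i+1}⊆ε for all i∈I. Choose δ∈(D∩α)∖C_α above ε and min C_α. Let β=min(C_α∖δ), and let β_i=sup(D_i∩β).

We have β_i≥δ>sup(C_α∩δ), so β_i∈nacc(C^{D_i}_α). For i∈I this gives β_i∉D_{i+1}, and hence β_{i+1}<β_i. So the nonincreasing sequence ⟨β_i⟩ drops infinitely often, a contradiction. ∎

**Lemma 8.** If κ=λ⁺=2^λ, λ^{ℵ₀}=λ and □(κ) holds, then ⊠⁻(κ) holds.

*Proof.* Take ⟨C_α⟩ from Lemma 7 with S=E^κ_ω. Since λ^{ℵ₀}=λ and κ≤2^λ, the Engelking–Karłowicz theorem [EK] gives functions φ_j:κ→λ, for j<λ, such that every countable partial function from κ to λ is contained in some φ_j. Enumerate the functions from λ to κ as ⟨h_ζ : ζ<κ⟩.

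For j<λ, obtain C^j_α from C_α as follows. Into each gap (γ,β), insert the ordinal h_ζ(j), where ζ=e_β(φ_j(β)), provided that it lies strictly between γ and β. This adds no accumulation points and preserves coherence.

Suppose that for each j, a cofinal set B_j shows that ⟨C^j_α⟩ does not witness ⊠⁻(κ). Choose F:κ→κ such that

$$h_{F(\gamma)}(j)=\min(B_j\setminus(\gamma+1))\quad\text{for all }j<\lambda.$$

Let E be the club of ordinals closed under F and under γ↦sup_j h_{F(γ)}(j). Take α∈E^κ_ω and gaps (γ_n,β_n) of C_α such that the β_n lie in E and increase to α. Choose j with e_{β_n}(φ_j(β_n))=F(γ_n) for every n.

In forming C^j_α, a point of B_j was inserted into each of these gaps. This contradicts the choice of B_j. ∎

**Lemma 9.** Suppose ⊠⁻(κ) and ♦(κ) hold, and S⊆κ is a stationary set of ordinals of uncountable cofinality. There are a tail-coherent C-sequence and functions g_β:β→β with the following property. For every F:κ→κ there is α∈S such that g_β=F↾β for cofinally many β∈nacc(C_α).

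*Proof.* Let ⟨C_α⟩ witness ⊠⁻(κ). We may assume that 0∈C_α, and we put C_{β+1}={0,β}. By ♦(κ), fix functions f_β:ω×β→β that guess every function from ω×κ to κ stationarily often. Fix π:ω→ω taking every value infinitely often.

Give a gap (γ,β) of C_α the *label* π(k), where k is the finite part of the ordinal

$$\operatorname{otp}\{\beta'\in\operatorname{nacc}(C_\alpha)\cap\beta : f_{\beta'}\subseteq f_\beta\}.$$

If δ∈acc(C_α), the gaps of C_δ have the same labels in C_δ as in C_α. For n<ω, define by recursion on α>0

$$C^n_\alpha=C_\alpha\cup\bigcup\{C^n_\beta\setminus(\gamma+1) : (\gamma,\beta)\text{ is a gap of }C_\alpha\text{ with label}\ne n\}.$$

We verify two facts by induction on α.

(i) *If δ<α is a limit point of C^n_α, then δ∈C^n_α, and C^n_α∩δ agrees with C^n_δ on a tail.* If δ∈acc(C_α), the two sets are equal. Otherwise γ<δ≤β for a gap (γ,β) with label ≠n. The assertion is immediate if δ=β, and follows from the induction hypothesis for β if δ<β.

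(ii) *Every limit δ<α belongs to acc(C^n_α) for all but finitely many n.* This is clear if δ∈acc(C_α). Otherwise γ<δ≤β for some gap (γ,β). Exclude the label of that gap and, if δ<β, the finitely many exceptions for δ and β.

By (i), each sequence ⟨C^n_α⟩ is tail-coherent. We show that for some n it works with g_β=f_β(n,·). Suppose instead that F_n is a counterexample for each n. Put F(n,ξ)=F_n(ξ) and B={β : f_β=F↾(ω×β)}.

The set H of limit δ with sup(nacc(C_δ)∩B)=δ is cofinal in κ. For β∈B and β'<β, we have f_{β'}⊆f_β if and only if β'∈B. So, for δ∈H, the gaps of C_δ ending in B are labelled according to their position in nacc(C_δ)∩B. Every label n occurs cofinally among them, and gaps with label n are not filled in C^n_δ. Hence nacc(C^n_δ)∩B is cofinal in δ for every n.

Choose α∈S with sup(H∩α)=α. By (ii) and cf α>ω, there is an n such that cofinally many δ∈H∩α lie in acc(C^n_α). By (i), nacc(C^n_α)∩B is cofinal in α. This contradicts the choice of F_n. ∎

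**Proposition 10.** If ♣ʳ(κ), ⊠⁻(κ) and ♦(κ) hold, then there is a full κ-Souslin tree.

*Proof.* Apply Lemma 9 to the set S given by ♣ʳ(κ). Run the construction of Section 5 with the resulting C-sequence, and with g(η,β)=g_β(η) for η<β.

Let O⊆T be dense open. By normality, there is F:κ→κ such that F(η)>σ(η) for all η, and F(#y) is the code of an extension of y in O for all y∈T. Let α∈S be given by Lemma 9 for F.

Let f∈T_α. Since f is canonical, it obeys a gap (γ,β) of C_α with g_β=F↾β. The ordinal β is closed under F, so it is a limit ordinal and σ(β)=β.

Put y=f↾γ. Then #y<β, and g(#y,β)=F(#y)<β is the code of a node z∈O∩T_{<β} extending y. Hence z⊆y[β]=f↾β, and so f∈O. By (†), T is Souslin. ∎

**Proof of Theorem B.** (1) The implications (a)⇒(b)⇒(c) follow from Lemma 1. Assume (c). By Proposition 4, either (a) holds or ♣ʳ(κ) holds. In the latter case λ^{<λ}=λ>ω, so Lemma 8 gives ⊠⁻(κ). For uncountable λ, the equation 2^λ=λ⁺ implies ♦(λ⁺) [Sh10]. Now apply Proposition 10.

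(2) One direction is Theorem A. For the other, ♦ʳ(κ) implies both ♣ʳ(κ) and ♦(κ), so Proposition 10 applies. ∎

## 7. Cohen forcing

### Successor cardinals

Suppose κ=λ⁺ and λ^{<λ}=λ>ω. We represent Add(λ,θ) by the partial functions from θ to λ of size <λ. This forcing is closed under descending sequences of length <λ and has the κ-cc.

**Lemma 11.** Add(λ,κ) forces ♣ʳ(κ).

*Proof.* For δ∈E^κ_ω, fix a surjection s_δ from λ onto the countable cofinal subsets of δ. If G:κ→λ is the generic function, put x_δ=s_δ(G(δ)). For other limit δ, put x_δ=δ.

Let α∈E^κ_λ, and let p_0 force that Ẋ is cofinal in α and Ė is a club in α. Choose descending conditions p_n and ordinals ξ_0<ε_0<ξ_1<ε_1<⋯ below α such that

- dom(p_n)∩α⊆ξ_n;
- p_{n+1} forces ξ_n∈Ẋ and ε_n∈Ė.

This is possible because cf α=λ. The ordinal δ=sup_n ξ_n is below α and lies outside the domain of ⋃_n p_n. Extend this union at δ to force x_δ={ξ_n : n<ω}. The resulting condition forces δ∈Ė and x_δ⊆Ẋ. ∎

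**Proof of Theorem C(1).** In V, take a coherent sequence ⟨C_α⟩ from Lemma 7 for S=E^κ_λ. It keeps its property in the Cohen extensions below, since by the κ-cc every new club in κ contains a club from V.

Write the extension by Add(λ,θ) as W=V[G_0][G_1][G_2]. Here G_0 is generic for Add(λ,θ), G_1 is generic for Add(λ,κ), and G_2 is generic for the poset P of partial functions from κ×κ to λ of size <λ. Lemma 11, applied over V[G_0][G_2], shows that ♣ʳ(κ) holds in W.

In W, run the construction of Section 5 with ⟨C_α⟩ and

$$g(\eta,\beta)=e_\beta(G_2(\eta,\beta))\qquad(\beta>0).$$

Since ♦(κ) may fail in W, we verify (†) by a density argument.

Let O⊆T be dense open. Work in V[G_0][G_1]. Fix P-names for T, the codes, the nodes y[β] and O. Fix p_0∈G_2 forcing that these objects have the properties described above.

For large regular χ, there is a club D⊆κ such that each β∈D has the form M∩κ, where M≺H_χ includes λ+1 and contains P, p_0, the C-sequence and these names. Each β∈D satisfies σ(β)=β. Choose α∈E^κ_λ with sup(nacc(C_α)∩D)=α. We show that p_0 forces T_α⊆O.

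Suppose p≤p_0 forces ḟ∈T_α. By Lemma 6, after extending p we may fix ε∈C_α and ξ<α such that p forces

> #(ḟ↾ε)=ξ, and ḟ obeys every gap of C_α∖ε.

Since |p|<λ=cf α, there is a gap (γ,β) of C_α such that β∈D, γ>max{ε,ξ}, and

$$\operatorname{dom}(p)\cap(\alpha\times\alpha)\subseteq\gamma\times\gamma.\tag{3}$$

Take M as above with M∩κ=β. The conditions with domain contained in γ×γ form a set of size λ that belongs to M. Hence p̄=p↾(γ×γ) belongs to M. Also dom(p_0)⊆β×β, so p̄≤p_0 by (3).

The set c=C_α∩β belongs to M as well. Indeed, it is either finite or, by coherence, the union of a finite subset of β with C_δ, where δ=max(acc(C_α)∩β).

So M contains a name ẏ for the following node: the unique y∈T_γ that satisfies #(y↾ε)=ξ and obeys every gap of c∖ε, if such a node exists, and the root otherwise. The condition p forces ẏ=ḟ↾γ.

By elementarity, M contains a condition q≤p̄ and ordinals η,ζ<β such that q forces

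> #ẏ=η, and ζ is the code of an extension of ẏ in O.

Since ζ<σ(β), that extension is forced to lie in T_{<β}. Also dom(q)⊆β×β. Choose i<λ with e_β(i)=ζ. By (3),

$$r=p\cup q\cup\{((\eta,\beta),i)\}$$

is a condition. It forces g(#ẏ,β)=ζ, and hence forces that ḟ↾β=ẏ[β] extends a member of O. Thus r forces ḟ∈O, as required. ∎

### Inaccessible cardinals

**Proof of Theorem C(2).** The forcing Add(κ,1) adds no sequences of length <κ. If κ is suitable in the extension, it is therefore suitable in V. So necessity follows from Theorem A.

Conversely, suppose κ is suitable. By Theorem B(2), it is enough to force ♦ʳ(κ) and ⊠⁻(κ). Cutting binary sequences into consecutive blocks, we represent Add(κ,1) by the sequences ⟨A_δ : δ<β⟩ with β<κ and A_δ⊆δ, ordered by end-extension.

Suppose p forces that Ḃ is cofinal in κ. There are fewer than κ conditions of each length. Hence there is a club D(p,Ḃ) of limit ordinals β, above the length of p, with this property: for every q≤p of length <β and every ξ<β, some extension of q of length <β forces a specified ordinal of (ξ,β) into Ḃ.

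*The generic sequence witnesses ♦ʳ(κ).* Let p force that Ė is a club. Choose an inaccessible μ∈D(p,Ė) carrying a ♦(μ)-sequence ⟨B_δ : δ<μ⟩.

Build a continuous descending sequence ⟨p_i : i<μ⟩ below p, with lengths δ_i<μ. Require that p_{i+1} have entry B_{δ_i} at δ_i and force an ordinal of (δ_i,μ) into Ė. The union has length μ and forces μ∈Ė. It agrees with ⟨B_δ⟩ on the club {δ_i : i<μ}, so it is a ♦(μ)-sequence, and it remains one in the extension.

*The principle ⊠⁻(κ) holds in the extension.* In V, take ⟨C_α⟩ from Lemma 7 for S=E^κ_ω. In the extension, insert min A_β into each gap (γ,β) of C_α, provided that it exists and exceeds γ. The resulting sequence ⟨C'_α⟩ is coherent.

Let p force that Ḃ is cofinal. Choose α∈E^κ_ω and gaps (γ_n,β_n) of C_α such that the β_n lie in D(p,Ḃ) and increase to α. Put p_0=p.

Given p_n of length <β_n, extend it to a condition of length <β_n that forces some ξ_n∈(γ_n,β_n) into Ḃ. Extend further to p_{n+1}, of length β_n+1, with A_{β_n}={ξ_n}. The union of the p_n forces that nacc(C'_α)∩Ḃ is cofinal in α. ∎

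## 8. Proof of Corollary D

We first record that the classical hypotheses yield ♣ʳ. Compare [RYY, §3].

**Lemma 12.** If λ is regular and uncountable, then □_λ and ♦(λ) together imply ♣ʳ(λ⁺).

*Proof.* The principle ♦(λ) gives λ^{<λ}=λ, and a sequence A_i⊆i×i guessing subsets of λ×λ. Let ⟨C_α⟩ witness □_λ, and let C_α(k) be the k-th element of C_α. Put π_α(k,j)=e_{C_α(k)+1}(j).

If i=otp(C_δ)<λ and π_δ[A_i] is cofinal in δ, let x_δ=π_δ[A_i]. Otherwise let x_δ=δ.

Suppose cf α=λ and X⊆α is cofinal. Put A=π_α⁻¹[X]. For club many limit i<λ, the set π_α[A∩(i×i)] is cofinal in δ=C_α(i). If also A_i=A∩(i×i), then coherence gives x_δ=π_α[A_i]⊆X. ∎

By Lemmas 12 and 6 and Theorem B(1), the conjunction □_λ+♦(λ)+(2^λ=λ⁺) yields a full λ⁺-Souslin tree.

**Proof of D(1).** Suitability passes down from an extension with no new sequences of length <κ, so necessity follows from Theorem A.

For inaccessible κ, sufficiency is Shelah's theorem. For κ=λ⁺, force □_λ with Jensen's (λ+1)-strategically closed poset, and then force with Add(κ,1). No λ-sequences are added, and the extension satisfies □_λ, ♦(λ) and 2^λ=κ. ∎

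**Proof of D(2).** Necessity follows from Theorem A and the tree property of weakly compact cardinals.

For regular uncountable λ, L satisfies □_λ, ♦(λ) and 2^λ=λ⁺ [Je]. For Mahlo κ, Jensen's diamond sequence witnesses ♦ʳ(κ) in L (see [RYY, §3]). If κ is not weakly compact, then ⊠⁻(κ) also holds in L [BR17], and Theorem B(2) applies. ∎

**Proof of D(3).** Apply Theorem C(1) over L, with λ=ω₁ and θ as large as desired. ∎

**Proof of D(4).** The model L[G] satisfies GCH and κ=ω₂. The Lévy collapse is forcing equivalent to Col(ω₁,<κ)×Add(ω₁,κ). So L[G] is an Add(ω₁,ω₂)-extension of a model of CH, and ♣ʳ(ω₂) holds in it by Lemma 11. Lemma 6, with C_α=α and any g, gives a normal, branching, full ℵ₂-tree.

If a regular uncountable κ is not weakly compact in L, then □(κ) holds [To, 1.10]. In that case Theorem B(1) gives a full ℵ₂-Souslin tree in L[G].

Now suppose κ is weakly compact in L, and T is a full κ-Souslin tree in L[G]. We may assume that T_β⊆[ω₁·β, ω₁·(β+1)). By the κ-cc, T has a name contained in L_κ. The assertion that a given condition forces this name to have no cofinal branch is Π¹₁ over L_κ, with the name as a predicate.

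By indescribability and the κ-cc, there is μ<κ, inaccessible in L, such that T_{<μ} belongs to N=L[G∩Col(ω₁,<μ)] and has no μ-branch in N. In N, CH holds and μ=ω₂. The remaining forcing is countably closed and adds a μ-branch, because T_μ is nonempty. Let q_∅ force that ḃ is such a branch.

We apply Silver's splitting argument in N. Choose conditions q_s≤q_∅ and nodes t_s for s∈{}^{<ω₁}2, together with increasing ordinals γ_i<μ, such that:

- the conditions descend as s is extended;
- q_s forces t_s∈ḃ∩T_{γ_i}, where i is the length of s;
- t_{s⌢0}≠t_{s⌢1}.

We may strengthen q_∅ to start the recursion. Splitting is possible because ḃ is forced to be new. Countable closure handles limit steps. By CH there are at most ℵ₁ sequences of each countable length, so a common level γ_i<μ can be chosen.

Let γ=sup_{i<ω₁}γ_i<μ. In N there are 2^{ℵ₁} distinct γ-branches, while |T_γ|≤ℵ₁. So at least two of them have no upper bound in T_γ. They still vanish in L[G], contradicting the fullness of T. ∎
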